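\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\def\Q{{\mathbf Q}} \def\Z{{\mathbf Z}} \def\C{{\mathscr C}}
\def\O{{\mathscr O}} \def\PP{{\mathbb P}}
\def\tE{\widetilde{\mathbf E}} \def\tA{\widetilde{\mathbf A}}
\def\Fb{\overline{\mathbf F}_p} \def\vE{v_{\mathbf E}}
\def\woe{\widetilde{\mathscr O}_{\mathscr E}}
\def\bO{\breve{\mathscr O}_L}
\def\hQ{\widehat{\Q_p^*}} \def\piqp{{\mathbf P}^1}
\def\Cpp{{\mathscr C}^{\mathrm{pp}}}
\def\epsilon{\varepsilon}
\def\matrice#1#2#3#4{{\big(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\big)}}

\begin{document}
\title[Functions of a $p$-adic variable]
{Functions of a $p$-adic variable and the Artin--Schreier equation}
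\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colmez and Wang describing
$(\tA/\tA^+)^H$ as a space of functions on $\Q_p$. Modulo $p^n$, both sides
are obtained from the compactly supported functions by inverting the
operators $\varphi^k-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}
Let $G=\mathrm{Gal}(\overline\Q_p/\Q_p)$, and let $H$ be the kernel of the
cyclotomic character $\chi$. Put $\tA=W(\mathbf C_p^\flat)$,
$\tA^+=W(\O_{\mathbf C_p^\flat})$ and $\tA^-=\tA/\tA^+$. We also write $\chi$
for the character $a\mapsto a|a|$ of $\Q_p^*$, and for its inflation to the
mirabolic group $\PP=\matrice{\Q_p^*}{\Q_p}{0}{1}$. Fix a finite extension $L$
of $\Q_p$ and set, with tensor products over $\Z_p$,
$$\woe^-=(\O_L\otimes\tA)^H/(\O_L\otimes\tA^+)^H,\qquad \bO=\O_L\otimes W(\Fb).$$

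Colmez's dictionary \cite[\S\,IV.3]{mira} identifies the $\PP$-module
$\woe^-\otimes\chi$ with the space $\C(\Q_p,\O_L)_0$ of continuous functions
vanishing at infinity. The Kirillov models of \cite{CW0} lead to the larger
module $(\O_L\otimes\tA^-)^H$, which Colmez and Wang describe as follows
\cite[th.\,0.1 and th.\,4.4]{CW}. Here $\hQ$ is the profinite completion of
$\Q_p^*$, and $\Cpp$ is the space of functions almost periodic at infinity
(\S\,\ref{periodic}). A quotient by $\O_L$ is a quotient by the constant
functions.

\begin{theo}\label{main}
{\rm(i)} The dictionary has exactly one extension to a morphism of
$\PP$-modules
$$\iota:(\O_L\otimes\tA^-)^H\otimes\chi\to\C(\Q_p,\O_L)/\O_L,$$
and this extension is injective.

{\rm(ii)} There is a commutative diagram of $\PP$-modules, with exact rows,
$$\xymatrix@R=5mm@C=5mm{
0\ar[r]&\woe^-\otimes\chi\ar[r]\ar[d]^-{\wr}
&(\O_L\otimes\tA^-)^H\otimes\chi\ar[r]\ar@{^{(}->}[d]^-{\iota}
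&H^1(H,\bO\otimes\chi)\ar[r]\ar@{^{(}->}[d]^-{\bar\iota}&0\\
0\ar[r]&\C(\Q_p,\O_L)_0\ar[r]&\C(\Q_p,\O_L)/\O_L\ar[r]
&\frac{\C(\Q_p,\O_L)}{\C(\piqp,\O_L)}\ar[r]&0.}$$

{\rm(iii)} The image of $\iota$ is $\Cpp(\Q_p,\O_L)/\O_L$, and $\bar\iota$
induces an isomorphism of $\Q_p^*$-modules
$H^1(H,\bO\otimes\chi)\cong\C(\hQ,\O_L)/\O_L$.

{\rm(iv)} For each continuous character $\delta:\Q_p^*\to\O_L^*$ there is a
natural map
$r_\delta:H^1(G,L(\delta))\to L\otimes_{\O_L}H^1(H,\bO\otimes\chi)$.
The image of $\bar\iota\circ r_\delta$ is

\quad$\bullet$ $L\cdot\chi^{-1}\delta$ if $\delta\neq1,\chi$;

\quad$\bullet$ $L\cdot v_p\oplus L\cdot\log$ if $\delta=\chi$;

\quad$\bullet$ $0$ if $\delta=1$.
\end{theo}

The only earlier proof we know of is that of \cite{CW}, where the hard part is
(iii). The image is bounded from above by passing to $\Q_p^{\mathrm{ab}}$ and
classifying the $\hQ$-continuous vectors of the target. Surjectivity is then
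obtained by counting dimensions over all large finite abelian extensions of
$\Q_p$, with Tate's local duality and Euler--Poincar\'e formula. These two
theorems are used again for (iv).

We replace this by one observation. Modulo $p^n$, the operators $\varphi^k-1$
are \emph{bijective} on $\tA^-$, because the roots of $x^{p^k}-x=y$ lie in
$\mathbf C_p^\flat$ and are integral when $y$ is. Moreover, each $H$-invariant
element is sent into $\woe^-$ by one of these operators. On the other side,
a function is periodic at infinity precisely when some $\varphi^k-1$ sends it
to a function with compact support. The two modules are therefore the same
localization of $\woe^-$. This gives injectivity and the image at once
(th.\,\ref{image}), and no dimension of a Galois cohomology group is needed.

\begin{rema}
(i) The proof gives a formula for the isomorphism in (iii), as a sum over the
orbits of $p^{k\Z}$ (rem.\,\ref{formula}). A more transparent construction of
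this isomorphism is asked for in \cite[rem.\,0.2]{CW}.

(ii) Besides the dictionary, which is part of the statement, we quote three
classical facts: the Fontaine--Wintenberger theorem (\S\,\ref{rings}), the
triviality of \'etale $\varphi$-modules over $W(\Fb)$ (to define $r_\delta$),
and the local Kronecker--Weber theorem (for $\delta=1$ only). All three also
underlie \cite{CW}. No result proved in \cite{CW} is assumed. The formula for
individual Kummer classes \cite[prop.\,4.6]{CW} and the application to
principal series \cite[\S\,5]{CW} are not part of th.\,\ref{main}, and we do
not return to them.

(iii) Several ingredients are borrowed. Defining $\iota(v)$ from the elements
$([\epsilon^b]-1)v$ is the idea of \cite[prop.\,2.5]{CW}; we only replace the
vanishing of an $H^1$ by a formula. The sequence (\ref{seq}) and the elementary
lemmas \ref{infty} and \ref{eigen} are in \cite{CW} too, and
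lemma~\ref{descent} is proved by Tate's method \cite{Tate}. Computing Galois
cohomology with $\varphi-1$ goes back to Fontaine and Herr \cite{Fo,Herr}.
Finally, the case $k=1$ of equation (\ref{funct}) occurs in
\cite[\S\,4.2]{CW}, where it serves to evaluate two particular classes. What
is new here is that these equations, for all $k$, prove the theorem itself.
\end{rema}

\section{Fontaine rings}\label{rings}
\subsubsection*{Rings and coefficients}
Let $\tE=\mathbf C_p^\flat$, with valuation $\vE$, valuation ring $\tE^+$ and
maximal ideal $\tE^{++}$. By the Fontaine--Wintenberger theorem \cite{Wi},
$\tE$ is the completed algebraic closure of the perfect field $\tE^H$, and $H$
is the absolute Galois group of $\tE^H$. Cohomology always means continuous
cohomology.

Throughout, $\Lambda$ is either $\O_L$ or one of the finite rings $\O_L/p^n$.
We denote by $A$, $A^+$, $A^{++}$, $\breve\Lambda$ the modules
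$\Lambda\otimes_{\Z_p}W(I)$ for $I=\tE$, $\tE^+$, $\tE^{++}$, $\Fb$, and we put
$A^-=A/A^+$. They carry commuting $\Lambda$-linear actions of $G$ and of the
Frobenius $\varphi$, and $A^+=\breve\Lambda\oplus A^{++}$.

A basis of $\O_L$ over $\Z_p$ and the expansions $\sum p^i[x_i]$ identify
$\Lambda\otimes W(I)$, as a topological $G$-set, with a product of copies of
$I$. In particular, reduction modulo $p^n$ is surjective on its
$H$-invariants. If $\Lambda$ is finite the product is finite. In that case
$A^+$ is open in $A$, the ring $\breve\Lambda$ is discrete, and each element
of $\breve\Lambda$ is fixed by a power of $\varphi$.

\subsubsection*{The action of the mirabolic}
Put
$$M_\Lambda=(A^-)^H\otimes\chi,\qquad
N_\Lambda=\big(A^H/(A^+)^H\big)\otimes\chi\subset M_\Lambda.$$
By the above, $N_{\O_L/p^n}=N_{\O_L}/p^n$. Since
$\tA^-=\varprojlim\tA^-/p^n$, we also have
$M_{\O_L}=\varprojlim M_{\O_L/p^n}$.

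Let $\epsilon=(1,\zeta_p,\dots)\in\tE^H$, and let $\sigma_a\in\Gamma=G/H$ be
the element with $\chi(\sigma_a)=a$. Write $t_b=\matrice1b01$ and
$d_a=\matrice a001$. The group $\PP$ acts on $M_\Lambda$ and $N_\Lambda$ by
$$t_bv=[\epsilon^b]v\quad(b\in\Q_p),\qquad d_pv=\varphi(v),\qquad
d_av=a\,\sigma_a(v)\quad(a\in\Z_p^*),$$
where the factor $a$ is the twist by $\chi$.

\subsubsection*{Descent}
The next lemma is standard; we recall its proof for completeness.

\begin{lemm}\label{descent}
$H^1(H,A)=H^1(H,A^{++})=0$.
\end{lemm}
\begin{proof}
By successive approximation modulo powers of $p$, it is enough to treat a
nonzero cocycle $c$ with values in $I=\tE$ or $\tE^{++}$. Let
$m=\min_h\vE(c_h)$. Fix $r>0$, with $r<m$ if $I=\tE^{++}$. Given $R\geq m$,
choose an open normal subgroup $H'$ of $H$ on which $\vE(c_h)\geq R+r$, a set
$S$ of representatives of $H/H'$, and $y\in\tE^{H'}$ with
$\sum_{s\in S}s(y)=1$. Replacing $y$ by a $p$-power root, we may assume
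$\vE(y)\geq-r$. Then $z=\sum_{s}s(y)c_s$ has valuation $\geq m-r$, and so lies
in $I$. Writing $hs=s'h'$ with $s'\in S$ and $h'\in H'$, we find that
$c_h+(h-1)z=\sum_s s'(y\,c_{h'})$ has valuation $\geq R$. Repeat with this new
cocycle, the same $r$, and $R\to\infty$. The sum of the successive $z$
converges in $I$, and its coboundary is $-c$.
\end{proof}

The cohomology sequence of $0\to A^+\to A\to A^-\to0$ thus reads
\begin{equation}\label{seq}
0\to N_\Lambda\to M_\Lambda\overset{\partial}{\to}
H^1(H,\breve\Lambda\otimes\chi)\to0.
\end{equation}
If $z\in A$ lifts $v$, then $\partial v$ is the class of
$h\mapsto(h-1)z\bmod A^{++}$. Hence $\partial$ commutes with $\varphi$ and
$\Gamma$. Since $[\epsilon^b]\equiv1\bmod A^{++}$, it is $\PP$-equivariant
with the $t_b$ acting trivially on its target. In particular,
\begin{equation}\label{unip}
(t_b-1)M_\Lambda\subset N_\Lambda\quad\text{for all }b\in\Q_p.
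\end{equation}

\subsubsection*{The Artin--Schreier equation}
The proof of the main result rests on the following lemma.

\begin{lemm}\label{key}
Assume that $\Lambda$ is finite.

{\rm(i)} For every $k\geq1$, the operator $\varphi^k-1$ is bijective on
$M_\Lambda$.

{\rm(ii)} For every $v\in M_\Lambda$, there is $k\geq1$ such that
$(\varphi^k-1)v\in N_\Lambda$.
\end{lemm}
\begin{proof}
(i) On $\tE/\tE^+$, the additive map $x\mapsto x^{p^k}-x$ is surjective because
$\tE$ is algebraically closed. It is injective because $\vE(x)<0$ implies
$\vE(x^{p^k}-x)=p^k\vE(x)<0$. The $\varphi$-module $A^-$ is a finite successive
extension of copies of $\tE/\tE^+$, so $\varphi^k-1$ is bijective on $A^-$. It
commutes with $H$, so it is bijective on $(A^-)^H$.

(ii) As $H$ is compact and $\breve\Lambda$ is discrete, a cocycle representing
$\partial v$ takes finitely many values. Some $\varphi^k$ fixes them all, and
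then $\partial((\varphi^k-1)v)=0$.
\end{proof}

\section{$p$-adic analysis}
\subsection{The dictionary}
The group $\PP$ acts on $\C(\Q_p,\Lambda)$ by $(t_b\phi)(x)=\phi(x-b)$ and
$(d_a\phi)(x)=\phi(x/a)$. We write $\varphi$ for $d_p$ on this space as well.
The dictionary \cite[\S\,IV.3]{mira} is the isomorphism of
$\O_L[\PP]$-modules
$$N_{\O_L}\overset{\sim}{\to}\C(\Q_p,\O_L)_0,\qquad u\mapsto\phi_u,$$
given by
$\phi_u(x)=\mathrm{res}_0\big([\epsilon^{-x}]u\frac{d\pi}{1+\pi}\big)$, where
$\pi=[\epsilon]-1$. We shall not need this formula. Reducing modulo $p^n$ gives
$N_\Lambda\cong\C(\Q_p,\Lambda)_0$ for every $\Lambda$. For finite $\Lambda$,
the right-hand side consists of the locally constant functions with compact
support.

\subsection{Extending the dictionary}
By (\ref{unip}), we can attach to $v\in M_\Lambda$ the function
$$\Phi_v(x)=\phi_{(t_{-x}-1)v}(0),\qquad x\in\Q_p.$$
It vanishes at $0$, and its formation commutes with reduction modulo $p^n$.

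\begin{prop}\label{extend}
The map $v\mapsto\Phi_v$ induces a morphism of $\PP$-modules
$\iota:M_\Lambda\to\C(\Q_p,\Lambda)/\Lambda$ extending $u\mapsto\phi_u$. It is
the only such morphism.
\end{prop}
\begin{proof}
If $u\in N_\Lambda$, then $\Phi_u=\phi_u-\phi_u(0)$. The identities
$$(t_{-x}-1)d_a=d_a(t_{-x/a}-1),\qquad(t_{-x}-1)t_b=(t_{b-x}-1)-(t_b-1)$$
give $\Phi_{d_av}(x)=\Phi_v(x/a)$ and
$\Phi_{t_bv}(x)=\Phi_v(x-b)-\Phi_v(-b)$. This is equivariance modulo constants.

Continuity of $\Phi_v$ may be checked for finite $\Lambda$. If $z\in A$ lifts
$v$, then $([\epsilon^b]-1)z$ tends to $0$ with $b$, so it lies in the open
subgroup $A^+$ for $b$ small. For such $b$ we have $t_bv=v$, hence
$\Phi_v(x-b)=\Phi_v(x)$ for all $x$.

Let $\iota'$ be another extension. By (\ref{unip}), $\iota'(v)-\iota(v)$ is
fixed by all the $t_b$. Its representative $f$ with $f(0)=0$ is therefore
additive. So $f(x)=p^mf(x/p^m)\in p^m\Lambda$ for all $m$, and $f=0$.
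\end{proof}

\section{Description of the image}
\subsection{Functions almost periodic at infinity}\label{periodic}
For finite $\Lambda$ we put, as in \cite[\S\,4.1]{CW},
$$\Cpp(\Q_p,\Lambda)=\{\phi\in\C(\Q_p,\Lambda):
(\varphi^k-1)\phi\in\C(\Q_p,\Lambda)_0\text{ for some }k\geq1\}.$$
The condition says that $\phi(x/p^k)=\phi(x)$ for $|x|$ large. We put
$\Cpp(\Q_p,\O_L)=\varprojlim\Cpp(\Q_p,\O_L/p^n)$.

\begin{lemm}\label{infty}
There is an exact sequence of $\Q_p^*$-modules
$$0\to\C(\Q_p,\Lambda)_0\to\Cpp(\Q_p,\Lambda)
\xrightarrow{\phi\mapsto\phi_\infty}\C(\hQ,\Lambda)\to0,$$
for which $f\mapsto\mathbf 1_{\Q_p\setminus\Z_p}f$ is a $\Lambda$-linear
section.
\end{lemm}
\begin{proof}
Let $\Lambda$ be finite. Since $\hQ=\Z_p^*\times p^{\widehat\Z}$, the elements
of $\C(\hQ,\Lambda)$ are the locally constant functions on $\Q_p^*$ invariant
under some $p^{k\Z}$, $k\geq1$. If $\phi(x/p^k)=\phi(x)$ for $|x|$ large,
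exactly one of them agrees with $\phi$ for $|x|$ large, namely
$\phi_\infty(x)=\lim_{m\to+\infty}\phi(x/p^{km})$. All the assertions follow
from this characterization. The maps and the section commute with reduction,
so the case of $\O_L$ follows by taking the limit.
\end{proof}

\subsection{The main result}
\begin{theo}\label{image}
The map $\iota$ is an isomorphism of $M_\Lambda$ onto
$\Cpp(\Q_p,\Lambda)/\Lambda$.
\end{theo}
\begin{proof}
Represent each class modulo constants by the function vanishing at $0$. The
statement for $\O_L$ is then the inverse limit of the statements for
$\O_L/p^n$, so we assume $\Lambda=\O_L/p^n$.

Let $v\in M_\Lambda$. By lemma \ref{key}(ii), there is $k\geq1$ such that
$u=(\varphi^k-1)v$ lies in $N_\Lambda$. Then
\begin{equation}\label{funct}
(\varphi^k-1)\Phi_v=\phi_u-\phi_u(0).
\end{equation}

$\bullet$ \emph{$\iota$ is injective.} If $\Phi_v=0$, then $\phi_u$ is constant
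with compact support. Hence $u=0$, and $v=0$ by lemma \ref{key}(i).

$\bullet$ \emph{$\Phi_v$ lies in $\Cpp$.} The operator
$1+\varphi^k+\dots+\varphi^{k(p^n-1)}$ kills the constants and preserves
$\C(\Q_p,\Lambda)_0$. Applying it to (\ref{funct}) gives
$(\varphi^{kp^n}-1)\Phi_v\in\C(\Q_p,\Lambda)_0$.

$\bullet$ \emph{Every $\phi\in\Cpp$ with $\phi(0)=0$ is reached.} By the
dictionary, $(\varphi^k-1)\phi=\phi_u$ for some $k\geq1$ and $u\in N_\Lambda$.
Evaluating at $0$ gives $\phi_u(0)=0$. By lemma \ref{key}(i), we can write
$u=(\varphi^k-1)v$ with $v\in M_\Lambda$. By (\ref{funct}), the continuous
function $f=\phi-\Phi_v$ is fixed by $\varphi^k$. Hence
$f(x)=\lim_{m\to+\infty}f(p^{km}x)=f(0)=0$ for all $x$.
\end{proof}

\begin{proof}[Proof of th.\,\ref{main}{\rm(i)--(iii)}]
Part (i) and the description of the image of $\iota$ are prop.\,\ref{extend}
and th.\,\ref{image}. The top row in (ii) is (\ref{seq}), and the bottom row is
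exact because $\C(\piqp,\O_L)=\C(\Q_p,\O_L)_0\oplus\O_L$. As $\iota$ is
injective and identifies the left-hand terms, it induces an injection
$\bar\iota$ of the right-hand terms. The image of $\bar\iota$ is
$\Cpp(\Q_p,\O_L)/\C(\piqp,\O_L)$, which is $\C(\hQ,\O_L)/\O_L$ by
lemma~\ref{infty}.
\end{proof}

\begin{rema}\label{formula}
Modulo $p^n$, the isomorphism in (iii) is computed as follows. Write a cocycle
$c:H\to\breve\Lambda$ as $c_h=(h-1)z$ with $z\in A$. Choose $k$ such that
$\varphi^k$ fixes the values of $c$, so that $u=(\varphi^k-1)z\in A^H$. After
replacing $k$ by $kp^n$ we have $\phi_u(0)=0$, so $\phi_u$ has compact support
in $\Q_p^*$. If $v$ is the image of $z$ in $M_\Lambda$, then (\ref{funct})
gives $\Phi_v(x)=\sum_{j\geq1}\phi_u(p^{kj}x)$. The function on $\hQ$ attached
to $c$ is therefore
$$x\mapsto\sum_{j\in\Z}\phi_u(p^{kj}x).$$
\end{rema}

\subsection{Eigenspaces of $\Q_p^*$}
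It remains to prove (iv). Define $\deg:G\to\widehat\Z$ by requiring that $g$
act on $\bO$ as $\varphi^{\deg g}$. As in \cite{CW}, a continuous character
$\delta:\Q_p^*\to\O_L^*$ is viewed as the character
$g\mapsto\delta(\chi(g))\,\delta(p)^{-\deg g}$ of $G$.

Let $D=\bO\,e$, with $\varphi(e)=\delta(p)e$ and $g(e)=\delta(\chi(g))e$. A
finite free $W(\Fb)$-module with a bijective semilinear $\varphi$ has a basis
fixed by $\varphi$ \cite[A.1.2]{Fo}. Hence $D^{\varphi=1}=\O_L\,\alpha e$ for a
unit $\alpha$ of $\bO$, which satisfies
$\varphi(\alpha)=\delta(p)^{-1}\alpha$. As $\varphi-1$ is surjective on
$W(\Fb)$, we get an exact sequence of $G$-modules
\begin{equation}\label{AS}
0\to\O_L(\delta)\xrightarrow{1\mapsto\alpha e}D\xrightarrow{\varphi-1}D\to0.
\end{equation}
Write $H^i_L$ for $L\otimes_{\O_L}H^i$. The map $r_\delta$ is the
composite\footnote{It sends a cocycle $c$ to $\alpha\,c|_H$. In \cite{CW} one
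restricts further, to $\mathrm{Gal}(\overline\Q_p/\Q_p^{\mathrm{ab}})$, and
identifies $H^1(H,\bO)$ with its image under restriction; this gives the same
map.}
$$H^1(G,L(\delta))\to H^1_L(G,D)\xrightarrow{\mathrm{res}}H^1_L(H,D).$$
As a module over $\Q_p^*=\Gamma\times\varphi^\Z$, the target is
$H^1_L(H,\bO\otimes\chi)\otimes\eta$, where $\eta=\chi^{-1}\delta$. The twist
by $\eta$ does not change the underlying space, and is omitted in the statement
of (iv). By (iii),
\begin{equation}\label{twist}
H^1_L(H,D)\cong\big(\C(\hQ,L)/L\big)\otimes\eta.
\end{equation}

\begin{prop}\label{res}
If $\delta\neq1$, then $r_\delta$ is an isomorphism onto
$H^1_L(H,D)^{\Q_p^*}$. If $\delta=1$, then $r_\delta=0$.
\end{prop}
\begin{proof}
We have $D^H=\O_Le$. Put $K^i=H^i_L(\Gamma,\O_Le)$. The sequence (\ref{AS}) and
inflation--restriction give exact sequences\footnote{They are obtained from the
sequences for the discrete modules $D/p^n$ by taking the limit and inverting
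$p$. The limit is exact and computes continuous cohomology, because
$(D/p^n)^H=(\O_L/p^n)e$ and its $\Gamma$-cohomology groups are finite.
Inverting $p$ commutes with taking $\Gamma$-invariants, because $H^1(H,D)$ is
torsion-free by (iii).}
\begin{gather*}
0\to K^0/(\varphi-1)\to H^1(G,L(\delta))\to H^1_L(G,D)^{\varphi=1}\to0,\\
0\to K^1\to H^1_L(G,D)\xrightarrow{\mathrm{res}}H^1_L(H,D)^\Gamma\to K^2.
\end{gather*}

$\bullet$ Let $\delta\neq1$. If $\delta(p)\neq1$, then $\varphi-1$ acts on the
$K^i$ by a nonzero scalar. Otherwise $\delta(a)\neq1$ for some $a\in\Z_p^*$;
as $\Gamma$ is abelian, $\delta(a)-1$ kills the $K^i$, which are thus zero. In
both cases $\varphi-1$ is bijective on $K^0$, and on the kernel and cokernel of
$\mathrm{res}$ in the second sequence. Therefore
$$H^1(G,L(\delta))\cong H^1_L(G,D)^{\varphi=1}\cong
H^1_L(H,D)^{\Gamma,\,\varphi=1}.$$

$\bullet$ Let $\delta=1$, so that $\alpha\in\O_L^*$. The local Kronecker--Weber
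theorem \cite[XIV, \S\,7]{Serre} says that $(\chi,\deg)$ identifies
$G^{\mathrm{ab}}$ with $\Z_p^*\times\widehat\Z$. A continuous homomorphism
$c:G\to\O_L$ therefore restricts to $\ell\cdot\deg$ on $H$, for some
$\ell\in\O_L$. Choose $y\in\bO$ with $(\varphi-1)y=\ell$. Then $c_h=(h-1)y$ for
all $h\in H$, so $r_1(c)=0$.
\end{proof}

In view of (\ref{twist}) and prop.\,\ref{res}, the next lemma completes the
proof of th.\,\ref{main}.

\begin{lemm}\label{eigen}
The space of $\Q_p^*$-invariants of $(\C(\hQ,L)/L)\otimes\eta$ is $L\cdot\eta$
if $\eta\neq1$, and $L\cdot v_p\oplus L\cdot\log$ if $\eta=1$.
\end{lemm}
\begin{proof}
Represent a class by the function $f$ with $f(1)=0$. As $\Q_p^*$ is dense in
$\hQ$, the class is invariant if and only if
$$f(ax)=\eta(a)f(x)+f(a)\quad\text{for all }a,x\in\Q_p^*.$$
If $\eta=1$, this says that $f$ is a continuous homomorphism, that is, a linear
combination of $v_p$ and $\log$. If $\eta\neq1$, exchanging $a$ and $x$ gives
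$(\eta(a)-1)f(x)=(\eta(x)-1)f(a)$, so $f$ is a multiple of $\eta-1$.
Conversely, these functions satisfy the equation. They extend continuously to
$\hQ$, because $v_p$, $\log$ and $\eta$ are continuous homomorphisms into
profinite groups.
\end{proof}

\begin{rema}
It follows that $H^1(G,L(\delta))$ has dimension $1$ if $\delta\neq1,\chi$, and
dimension $2$ if $\delta=\chi$. These classical values are an input in
\cite{CW}; here they are a consequence.
\end{rema}

\end{document}
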